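\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rs}{{}^{(3)}\!R}
\newcommand{\Ss}{{}^{(3)}\!S}
\newcommand{\eh}{\hat\epsilon}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\title{\bf Sharp Cosmic No-Hair Bounds for Inflation\\ from the Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how much anisotropy an inflating Bianchi universe can sustain if its matter obeys only the null energy condition. All nine Bianchi types are covered, with arbitrary anisotropic stress and energy flux, and no expansion in $\epsilon=-\dot H/H^2$ is made. Let $x(\epsilon)\simeq 2\epsilon/3$ be the positive root of $6x^2+(3-\epsilon)x=2\epsilon$. We show that, up to an explicit transient, the mean of $\sigma_{ij}\sigma^{ij}/H^2$ is at most $6x^2$ throughout the accelerating range $\epsilon\le1$. For $\epsilon<3-6/\sqrt5\approx0.317$ the Hubble-normalized spatial curvature decays exponentially, and the eigenvalues of $\sigma_{ij}/H$ approach the interval $[-2\epsilon/3,\,2x]$. These bounds and the threshold are optimal, as we show with exact solutions of sigma models with positive potential. Above the threshold, anisotropic curvature can survive eternal acceleration. The results replace the slow-roll estimate of Maleknejad and Sheikh-Jabbari \cite{MS}, whose coefficient we show to need correction.
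\end{abstract}

\tableofcontents

\section{Introduction}

The observed Universe is isotropic to high accuracy, and one would like to attribute this to its dynamics rather than to its initial state. The cosmic no-hair conjecture \cite{GH,HM} proposes accelerated expansion as the mechanism. Wald \cite{Wald} proved it for initially expanding Bianchi models of types I--VIII with a positive cosmological constant and matter obeying the strong and dominant energy conditions (SEC and DEC). Isotropization has also been established for several classes of scalar potentials \cite{KM,Rendall}, and studied within effective field theory \cite{AK}.

Inflation in general need not erase anisotropy. A gauge field coupled to the inflaton can support a shear $\sigma/H$ of the order of $\epsilon=-\dot H/H^2$ \cite{WKS,KSW,HMT}, and so can a two-form \cite{OST,IS}. The question then becomes how much hair is allowed. Maleknejad and Sheikh-Jabbari \cite{MS} asked it for a general source $-\Lambda(t)g_{\mu\nu}+\mathcal T_{\mu\nu}$, where $\mathcal T_{\mu\nu}$ obeys the strong and weak energy conditions. They observed that energy conditions limit the anisotropic stress to $|\pi^i{}_j|\le4\epsilon H^2$, and concluded that at the end of slow roll
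\begin{equation}\label{MSbound}
\frac{|\sigma^i{}_j|}{H}\le\frac83(\epsilon_0-\eta_0),\qquad \eta=-\frac{\ddot H}{2H\dot H},
\end{equation}
where the subscript $0$ marks initial values. To our knowledge their result is still the model-independent statement on the subject; see the reviews \cite{MSS,MR}, and \cite{NKY} for its relation to observations.

Their limit on the stress is our starting point, but \eqref{MSbound} does not settle the question. It is derived to first order in slow roll and without energy flux. Its derivation also takes the spatial curvature to fall off as the inverse square of the scale factor. A persistent shear changes this rate, and the curvature in turn sources the shear, so the two have to be controlled together. Finally, the right side of \eqref{MSbound} vanishes when $\epsilon$ is constant, whereas the shear need not.

Here we obtain the optimal bounds, assuming only the null energy condition (NEC). For $\epsilon\le\eb$ the principal values $\sigma_i$ of the shear obey, up to explicit decaying terms,
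\begin{equation}\label{intro}
-\frac23\,\eb\ \le\ \frac{\sigma_i}{H}\ \le\ \frac{\sqrt{9+42\eb+\eb^2}-3+\eb}{6}=\frac43\,\eb-\frac43\,\eb^2+\dots
\end{equation}
This holds in every Bianchi type when $\eb<3-6/\sqrt5$, which is the exact threshold for inflation to guarantee the removal of spatial curvature. A sharp bound on the mean square shear holds up to $\eb=1$, whether or not the curvature decays. The main step is a differential inequality for the combination of shear and scalar curvature that enters Wald's argument, in which the anisotropic curvature does not appear. The directional content of the NEC in type I has recently been used for a different purpose, past incompleteness, in \cite{GHS}.

Section 2 sets up the equations. Section 3 derives the bounds and specializes them to quasi-de Sitter expansion. Section 4 gives two classes of models that establish optimality, including a counterexample to \eqref{MSbound} that meets the hypotheses of \cite{MS}. The last section collects the results in one theorem. The geometric and algebraic inequalities used on the way are proved in appendices A and B.

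\section{Bianchi models with the null energy condition, the general setup}

We set $8\pi G=1$ and consider a smooth metric
\begin{equation}
ds^2=-dt^2+h_{ij}(t)\,\omega^i\omega^j ,
\end{equation}
where $\omega^i$ are left-invariant one-forms on a three-dimensional Lie group. The number of e-folds $N$ is defined by $\sqrt{\det h}\propto e^{3N}$, with $N=0$ initially. We assume $H=\dot N>0$ and write a prime for $d/dN$. The extrinsic curvature of the slices is $Hh_{ij}+\sigma_{ij}$, with $\sigma_{ij}$ traceless.

From now on components refer to a left-invariant orthonormal frame $e_i$, parallel transported along the normal $n=\partial_t$. For matrices we write $X\!:\!Y=X_{ij}Y_{ij}$ and $|X|^2=X\!:\!X$. We will often use that the eigenvalues of a traceless symmetric $3\times3$ matrix $X$ are at most $\sqrt{2/3}\,|X|$ in absolute value.

We recall the standard equations \cite{EM,WE}. The commutators of the frame are
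\begin{equation}
[e_i,e_j]=c^k{}_{ij}e_k,\qquad c^k{}_{ij}=\varepsilon_{ijl}m_{lk}+a_i\delta_{jk}-a_j\delta_{ik},
\end{equation}
with $m$ symmetric and $ma=0$. Type IX is the case in which $m$ is definite. These quantities evolve by
\begin{equation}\label{jacobi}
\dot m=-Hm+\sigma m+m\sigma,\qquad \dot a=-Ha-\sigma a .
\end{equation}
The spatial scalar curvature is
\begin{equation}\label{R3}
\Rs=-6|a|^2-|m|^2+\tfrac12(\tr m)^2 ,
\end{equation}
and $\Ss_{ij}$ denotes the traceless part of the spatial Ricci tensor. The total energy momentum tensor, including any vacuum energy, is
\begin{equation}
T_{\mu\nu}=\rho\,n_\mu n_\nu+Ph_{\mu\nu}+2q_{(\mu}n_{\nu)}+\pi_{\mu\nu},
\end{equation}
with energy flux $q$ and traceless stress $\pi$. Einstein's equations give
\begin{align}
\rho&=3H^2-\tfrac12|\sigma|^2+\tfrac12\Rs, \label{ham}\\
\rho+P&=-2\dot H-|\sigma|^2+\tfrac13\Rs, \label{ray}\\
\pi_{ij}&=\dot\sigma_{ij}+3H\sigma_{ij}+\Ss_{ij}. \label{shear}
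\end{align}
The spatial divergence of $q$ is $-2a\cdot q$, so energy conservation reads
\begin{equation}\label{cons}
\dot\rho+3H(\rho+P)+\pi\!:\!\sigma-2a\cdot q=0 .
\end{equation}

We work with the dimensionless variables
\begin{equation}
\begin{gathered}
\Sigma=\frac{\sigma}{H},\qquad s=\frac{|\Sigma|}{\sqrt6},\qquad M_{ij}=\frac{(\rho+P)\delta_{ij}+\pi_{ij}}{H^2},\qquad Q=\frac q{H^2},\\
A=\frac aH,\qquad \cS=\frac{\Ss}{H^2},\qquad \cC=\frac{|m|^2+2|a|^2}{H^2}.
\end{gathered}
\end{equation}
The eigenvalues $\Sigma_i$ of $\Sigma$ satisfy $|\Sigma_i|\le2s$. To treat type IX together with the other types we introduce
\begin{equation}\label{defs}
\Omega=\begin{cases}|\det m|^{2/3}/(4H^2)&\text{in type IX},\\ 0&\text{in types I--VIII},\end{cases}
\qquad \eh=\epsilon+\Omega,\qquad \cK=6\Omega-\frac{\Rs}{H^2}.
\end{equation}
Thus $\eh=\epsilon$ except in type IX. There $\Omega$ is the curvature parameter of the round sphere of equal volume. By \eqref{jacobi} we have $\det m\propto e^{-3N}$, so
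\begin{equation}\label{Omega}
\Omega'=-2(1-\epsilon)\Omega
\end{equation}
exactly, whatever the shear. Appendix A shows that in every type
\begin{equation}\label{geom}
\cK\ge6|A|^2,\qquad |\cS|\le\sqrt6\,\cC .
\end{equation}

Our only assumption on the matter is the NEC, $T_{\mu\nu}\ell^\mu\ell^\nu\ge0$ for all null $\ell$. It follows from the assumptions of \cite{Wald} or \cite{MS}, since a term proportional to $g_{\mu\nu}$ does not contribute. With $\ell=n+\nu$ it becomes
\begin{equation}\label{NEC}
M(\nu,\nu)\ge2Q\cdot\nu\qquad\text{for all spatial unit vectors }\nu .
\end{equation}
Adding the inequalities for $\nu$ and $-\nu$ shows that $M$ is positive semidefinite. Its trace is fixed by \eqref{ray}:
\begin{equation}\label{tau}
\tau\equiv\tr M=6\eh-18s^2-\cK\ge0 .
\end{equation}
In particular $\eh\ge0$. The shear equation \eqref{shear} takes the form
\begin{equation}\label{Sigma}
\Sigma'=-(3-\epsilon)\Sigma+M-\tfrac13\tau\,\mathbf 1-\cS .
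\end{equation}

The difficulty with \eqref{Sigma} is the last term. In types VII$_0$, VIII and IX it can be arbitrarily large while $\Rs/H^2$ is small. We therefore study first the quantity
\begin{equation}\label{W}
W=|\Sigma|^2+\cK,\qquad |\Sigma|^2\le W\le6\eh ,
\end{equation}
where the inequalities follow from \eqref{geom} and \eqref{tau}. By \eqref{ham}, $H^2W=6H^2(1+\Omega)-2\rho$. Differentiating, and using \eqref{cons}, \eqref{ray} and \eqref{Omega}, we find
\begin{equation}\label{Wprime}
W'=2\epsilon W-36s^2-2\cK+2\,(M\!:\!\Sigma-2A\cdot Q).
\end{equation}
This identity does not contain $\cS$.

\section{Sharp no-hair bounds for inflationary backgrounds}

The last term of \eqref{Wprime} is the rate at which matter feeds shear and curvature. To estimate it, define $u\ge s$ by
\begin{equation}\label{u}
\cK=72\,u(u-s),\qquad\text{that is,}\qquad u=\tfrac12\Big(s+\sqrt{s^2+\cK/18}\Big).
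\end{equation}
Appendix B shows that the NEC implies
\begin{equation}\label{work}
M\!:\!\Sigma-2A\cdot Q\le2u\tau .
\end{equation}
With \eqref{tau} this eliminates all matter variables:
\begin{equation}\label{master}
W'\le2\epsilon W-36s^2-2\cK+4u\,(6\eh-18s^2-\cK).
\end{equation}

A first consequence needs no restriction on $\epsilon$. Dropping the term $-4u(18s^2+\cK)\le0$ and using \eqref{u}, we get
\begin{align}
W'+\big(\tfrac32-2\epsilon\big)W&\le-27s^2-36u(u-s)+24\eh u\nonumber\\
&=6\eh^2-3(3s-2u)^2-6(2u-\eh)^2\ \le\ 6\eh^2 .\label{linear}
\end{align}
The integrating factor is $H^2e^{3N/2}$. Using \eqref{W} at both ends,
\begin{equation}\label{memory}
|\sigma|^2\le H^2W\le6\eh_0H_0^2\,e^{-3N/2}+6\int_0^Ne^{-3(N-\tilde N)/2}\,(\eh H)^2\,d\tilde N .
\end{equation}
If $\eh\le\eb$ for a constant $\eb<3/4$, then \eqref{linear} also gives
\begin{equation}\label{uniform}
\frac{|\sigma|^2}{H^2}\le W\le\frac{12\,\eb^2}{3-4\eb}+6\eb\,e^{-(3/2-2\eb)N}.
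\end{equation}
So the normalized shear falls to order $\eb$ within a number of e-folds that depends only on $\eb$. As in Wald's theorem, the initial anisotropy does not enter. We now turn to the best constants.

\subsection{Mean square shear}

For $0\le\eb\le1$ define
\begin{equation}\label{x}
D(\eb)=\sqrt{9+42\eb+\eb^2},\qquad x(\eb)=\frac{D(\eb)-3+\eb}{12}.
\end{equation}
Writing $b=3-\eb$, we have
\begin{equation}\label{xprop}
6x^2+bx=2\eb,\qquad D=12x+b\ge3,\qquad \tfrac13\eb\le x\le\tfrac23\eb .
\end{equation}
The last inequalities follow by evaluating the quadratic at $\eb/3$ and $2\eb/3$. Both $D$ and $x$ increase with $\eb$.

Let $\eb(N)$ be any continuous function with $\eh\le\eb\le1$. The right side of \eqref{master} does not decrease if $\epsilon$ and $\eh$ are replaced by $\eb$. After substituting \eqref{u} we obtain $W'\le-12F$, where
\begin{equation}
F=(b+6u)s^2+12(1-\eb+2u)\,u(u-s)-2\eb u .
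\end{equation}
Using $2\eb=6x^2+bx$ in the last term, one has the identity
\begin{gather}
F-\tfrac12D\,(s^2-x^2)=(u-x)^2\big(6u+6x+\tfrac12b\big)+(u-s)\,J,\label{identity}\\
J=12(1-\eb+2u)\,u-\big(\tfrac12b+6u-6x\big)(u+s).
\end{gather}
We claim that $J\ge0$. If $\frac12b+6u-6x\le0$, this is clear from $\eb\le1$. Otherwise we use $u+s\le2u$ and $12x\ge4\eb$ to get
\[
J\ge u\,(9-11\eb+12u+12x)\ge u\,(9-7\eb)\ge0 .
\]
The right side of \eqref{identity} is therefore nonnegative, and we arrive at the central inequality
\begin{equation}\label{key}
\boxed{\ W'\le-D(\eb)\,\Big(|\Sigma|^2-6\,x(\eb)^2\Big).\ }
\end{equation}
Any excess of $|\Sigma|^2$ over $6x^2$ lowers $W$, which is nonnegative. Integration gives
\begin{equation}\label{meanvar}
\int_{N_1}^{N_2}D(\eb)\,\Big(|\Sigma|^2-6x(\eb)^2\Big)\,dN\le W(N_1)\le6\eh(N_1).
\end{equation}
One may take $\eb=\eh$ here, however rapidly it varies. For constant $\eb$,
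\begin{equation}\label{mean}
\frac1{N_2-N_1}\int_{N_1}^{N_2}\frac{|\sigma|^2}{H^2}\,dN\le6\,x(\eb)^2+\frac{2\eb}{N_2-N_1}.
\end{equation}
No decay of the spatial curvature has been used.

\subsection{Decay of spatial curvature}

Suppose from now on that the majorant $\eb(N)\le1$ is also positive, continuously differentiable and nondecreasing. It may be constant, and $\epsilon$ itself need not be monotonic.

Since $s^2-x^2\ge2x(s-x)$, inequality \eqref{key} gives $s-x\le-\psi W'$ with $\psi=1/(12Dx)$. The function $\psi$ is nonincreasing, and $\psi\le1/(24\eb)$ because $Dx\ge6x^2+bx=2\eb$. Integrating by parts and using \eqref{W},
\begin{equation}\label{quarter}
\int_0^N(s-x)\,d\tilde N\le\psi_0W_0-\psi W+\int_0^N\psi'W\,d\tilde N\le\psi_0W_0\le\frac14 .
\end{equation}
On the other hand, \eqref{jacobi} and $|\Sigma_i|\le2s$ imply $\cC'\le2(\epsilon-1+4s)\,\cC$. Combining this with \eqref{quarter}, and using $\exp(2)<8$, we find
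\begin{equation}\label{curv}
\cC(N)\le8\,\cC_0\,e^{-\Gamma(N)},\qquad \Gamma(N)=\int_0^N\gamma(\eb)\,d\tilde N,\qquad \gamma(\eb)=2\big(1-\eb-4x(\eb)\big).
\end{equation}
By \eqref{R3} and \eqref{geom}, $\cC$ controls the whole spatial Ricci tensor in Hubble units.

The rate $\gamma$ decreases from its de Sitter value $\gamma(0)=2$. It vanishes when $x=(1-\eb)/4$, which by \eqref{xprop} means $5\eb^2-30\eb+9=0$. Hence
\begin{equation}\label{star}
\gamma(\eb)>0\quad\Longleftrightarrow\quad\eb<\epsilon_*\equiv3-\frac6{\sqrt5}\approx0.317 .
\end{equation}

\subsection{Pointwise bounds on the shear}

With the curvature under control we return to \eqref{Sigma}. Let $-z$ be the smallest eigenvalue of $\Sigma$, so that $0\le z\le2s$. The functions $s$ and $z$ are locally Lipschitz, and the differential inequalities below hold almost everywhere.

Contract \eqref{Sigma} with $\Sigma$. Positivity of $M$ gives $M\!:\!\Sigma\le2s\tau$. With \eqref{geom} and \eqref{tau} we obtain
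\begin{equation}\label{sprime}
s'\le-(3-\epsilon)s+\frac\tau3+\frac{|\cS|}{\sqrt6}\le2\eh-(3-\eh)s-6s^2+\cC .
\end{equation}
This also holds at zeros of $s$, where $s'$ vanishes if it exists.

For $z$, take a time at which it is differentiable, and let $\nu$ be a unit eigenvector for $-z$ at that time. With $\nu$ held fixed, the nonnegative function $z+\Sigma(\nu,\nu)$ vanishes there, so $z'=-\Sigma'(\nu,\nu)$. We insert $M(\nu,\nu)\ge0$, $\tau/3\le2\eh-\frac32z^2$ and $\cS(\nu,\nu)\le2\cC$ in \eqref{Sigma}. The result factorizes:
\begin{equation}\label{zprime}
z'\le2\eh-(3-\eh)z-\tfrac32z^2+2\cC=(2\eh-3z)\big(1+\tfrac12z\big)+2\cC .
\end{equation}

Fix $N_1$, and put $\eb_1=\eb(N_1)$ and $x_1=x(\eb_1)$. On $[0,N_1]$ we may replace $\eh$ by the constant $\eb_1$ in both inequalities. Then \eqref{sprime} becomes
\[
s'\le-(s-x_1)(6s+6x_1+3-\eb_1)+\cC ,
\]
and the second factor is at least $D(\eb_1)\ge3$ when $s\ge x_1$. Hence each of the two functions
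\[
f=\max(s-x_1,\,0),\qquad f=\tfrac12\max\big(z-\tfrac23\eb_1,\,0\big)
\]
satisfies $f'\le-3f+\cC$. By \eqref{tau}, each starts from $f_0\le s_0\le\sqrt{\eh_0/3}$. Since $\gamma\le2$, estimate \eqref{curv} gives
\[
\int_0^{N_1}e^{-3(N_1-N)}\,\cC\,dN\le8\,\cC_0\,e^{-\Gamma(N_1)}\int_0^{N_1}e^{-(N_1-N)}dN\le8\,\cC_0\,e^{-\Gamma(N_1)} .
\]
As $N_1$ was arbitrary, we have proved that at every time
\begin{equation}\label{point}
\boxed{\ \frac{|\sigma|}{H}\le\sqrt6\,\big(x(\eb)+\Delta\big),\qquad-\frac23\,\eb-2\Delta\le\frac{\sigma_i}{H}\le2x(\eb)+2\Delta,\ }
\end{equation}
where $\eb=\eb(N)$ and
\begin{equation}\label{Delta}
\Delta(N)=\sqrt{\eh_0/3}\;e^{-3N}+8\,\cC_0\,e^{-\Gamma(N)} .
\end{equation}
In types I and V one has $\cS=0$, and the second term of \eqref{Delta} can be omitted. In all of types I--VI one has $\cC_0\le12\epsilon_0$ (appendix A), so the transient is bounded in terms of the expansion history alone.

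\subsection{Quasi-de Sitter expansion}

Consider the situation studied in \cite{MS}, where $\epsilon>0$ starts small and increases. In types I--VIII we can choose $\eb=\epsilon$. From $x\le2\epsilon/3$ we get $\gamma\ge2-\frac{22}3\epsilon$, while $\int_0^N\epsilon\,d\tilde N=\ln(H_0/H)$. Every orthonormal component of the shear then obeys
\begin{equation}\label{slow}
\frac{|\sigma_{ij}|}{H}\le2x(\epsilon)+2\sqrt{\frac{\epsilon_0}3}\,e^{-3N}+16\,\cC_0\Big(\frac{H_0}{H}\Big)^{22/3}e^{-2N},\qquad 2x(\epsilon)\le\frac43\,\epsilon .
\end{equation}
This is the replacement for \eqref{MSbound}. Its leading coefficient $4/3$ is what the stress bound of \cite{MS} suggests if one drops $\dot\sigma$ and the curvature from \eqref{shear}. The parameter $\eta$ does not appear and need not be small.

The estimate stays valid after slow roll has failed, until inflation ends at $\epsilon=1$. At that moment \eqref{point} confines $\sigma_i/H$ to $[-\frac23,\frac13(\sqrt{13}-1)]$, up to the last two terms of \eqref{slow}.

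\section{Saturation of the bounds in two classes of models}

We now show that the bounds cannot be lowered. The first class of examples has a prescribed expansion history. The second solves the field equations of a Lagrangian theory.

\subsection{Anisotropic fluids with a prescribed expansion history}

Let $\epsilon(N)$ be any smooth nondecreasing function with values in $(0,1]$, and let $y$ solve
\begin{equation}\label{ric}
y'=2\epsilon-(3-\epsilon)y-6y^2,\qquad y(0)=x(\epsilon_0).
\end{equation}
The constant $x(\epsilon_0)$ is a subsolution and $x(\epsilon(N))$ is a supersolution. Therefore $x(\epsilon_0)\le y\le x(\epsilon)$, and in particular $3y^2<\epsilon$.

Take the diagonal type I metric with this $\epsilon(N)$ and with $\Sigma=\diag(2y,-y,-y)$. It has $Q=0$, and \eqref{Sigma} gives $M=\diag(\tau,0,0)$ with $\tau=6\epsilon-18y^2>0$. Its source is $T_{\mu\nu}=-\Lambda g_{\mu\nu}+\mathcal T_{\mu\nu}$, where in the orthonormal frame
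\begin{equation}
\Lambda=H^2(3-3\epsilon+6y^2)>0,\qquad \mathcal T_{\mu\nu}=\tfrac12\tau H^2\diag(1,1,-1,-1).
\end{equation}
The tensor $\mathcal T_{\mu\nu}$ obeys both SEC and DEC. For constant $\epsilon$ we have $y=x(\epsilon)$, so the leading term of \eqref{mean} and the upper limits in \eqref{point} are attained. Imposing the stronger energy conditions of \cite{MS} would therefore not improve them. For variable $\epsilon$, comparison of \eqref{sprime} with \eqref{ric} shows that no type I model obeying the NEC, with the same $\epsilon(N)$ and the same $s_0$, has a larger $s$ at any time.

The same family shows that \eqref{MSbound} cannot hold as stated. Choose $\epsilon=\epsilon_0e^{\delta N}$ with $0<\delta<\epsilon_0/2\ll1$. Both slow-roll parameters are small and slowly varying, and $\epsilon$ increases, as \cite{MS} requires. Since $\epsilon'=2\epsilon(\epsilon-\eta)$, we have at all times during inflation
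\begin{equation}
\frac{\sigma_{11}}H\ge2x(\epsilon_0)\ge\frac23\,\epsilon_0>\frac43\,\delta=\frac83(\epsilon_0-\eta_0).
\end{equation}
The qualitative conclusion of \cite{MS}, that the shear is at most of order $\epsilon H$, is confirmed by \eqref{uniform}.

\subsection{Sigma models with a positive potential}

Consider the power-law metrics
\begin{equation}\label{power}
ds^2=-dt^2+\sum_ie^{2(1+\Sigma_i)N}(\omega^i)^2,\qquad H=H_0e^{-\epsilon N},
\end{equation}
with constant $0<\epsilon\le1$ and constant $\Sigma_i$ summing to zero. Let $d\omega^1=-m_0\,\omega^2\wedge\omega^3$ and $d\omega^2=d\omega^3=0$. We take either $m_0=0$ (type I), or $m_0\neq0$ and $2\Sigma_1=1-\epsilon$ (type II). In both cases $\cK=m_0^2/(2H_0^2)$ is constant, the spatial Ricci tensor is $H^2\cK\diag(1,-1,-1)$, and $Q=0$. The matrix $M$ is constant and diagonal:
\begin{equation}\label{Mi}
M=(2\epsilon-|\Sigma|^2)\,\mathbf 1+(3-\epsilon)\Sigma+\cK\diag(1,-1,-1).
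\end{equation}

Whenever its entries $M_i$ are all positive, \eqref{power} solves a theory of four scalar fields,
\begin{equation}\label{action}
\begin{gathered}
S=\int d^4x\sqrt{-g}\,\Big[\frac R2-\frac12\mathcal G_{IJ}\,\partial_\mu\Phi^I\partial^\mu\Phi^J-V\Big],\\
\mathcal G=d\varphi^2+\sum_ip_i\,e^{2\mu_i\varphi}(\omega^i)^2,\qquad V=V_0e^{-\lambda\varphi}.
\end{gathered}
\end{equation}
The target space is the product of the $\varphi$ line with the Bianchi group. As in elastic and solid inflation \cite{Gruzinov,ENW}, we set three of the fields equal to the comoving coordinates. For the fourth we put $\varphi=vN$, with any constant $v$ such that $0<v^2<\min_iM_i$.

To verify the claim, write Einstein's equations as $R_{\mu\nu}=\mathcal G_{IJ}\partial_\mu\Phi^I\partial_\nu\Phi^J+Vg_{\mu\nu}$. Both sides are diagonal. The metric has $R_{00}=H^2(3\epsilon-3-|\Sigma|^2)$ and $R_{00}+R_{ii}=H^2M_i$, so the equations hold for
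\begin{equation}
\begin{aligned}
\lambda&=2\epsilon/v, & V_0&=H_0^2\,(3-3\epsilon+|\Sigma|^2+v^2)>0,\\
\mu_i&=(1+\Sigma_i-\epsilon)/v,\qquad & p_i&=H_0^2\,(M_i-v^2)>0 .
\end{aligned}
\end{equation}
Let $\mathcal E_I=0$ denote the scalar field equations. The contracted Bianchi identity gives $\mathcal E_I\,\partial_\mu\Phi^I=0$. The $4\times4$ matrix $\partial_\mu\Phi^I$ is invertible, so these equations hold as well. The theory has a positive kinetic term and a positive potential, and hence obeys the DEC.

\subsubsection{Maximal shear hair}

Take type I with $\Sigma=\diag(2s,-s,-s)$. Equation \eqref{Mi} gives
\[
M_1\ge M_2=M_3=2\epsilon-(3-\epsilon)s-6s^2 ,
\]
which is positive for every $0\le s<x(\epsilon)$. For $\Sigma=\diag(-z,\frac12z,\frac12z)$ it gives
\[
M_2=M_3\ge M_1=(2\epsilon-3z)\big(1+\tfrac12z\big),
\]
which is positive for every $0\le z<2\epsilon/3$. So for each $0<\epsilon\le1$ the models \eqref{action} come arbitrarily close to the limit in \eqref{mean} and to both ends of the interval in \eqref{point}.

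The lower end is also approached by known solutions. The gauge field solutions of Kanno, Soda and Watanabe \cite{KSW} have smallest eigenvalue $-\frac23I\epsilon$, where $0<I<1$ depends on the couplings. By \eqref{point}, no type I model obeying the NEC can sustain a value below their limit $I\to1$.

\subsubsection{Curvature hair above the threshold}

Take type II with $\Sigma=\diag(2s,-s,-s)$ and $s=(1-\epsilon)/4$. Now
\begin{equation}\label{hair}
M_1\ge M_2=M_3=\frac{30\epsilon-9-5\epsilon^2}{8}-\cK .
\end{equation}
For $\epsilon_*<\epsilon<1$ the fraction is positive, and any smaller $\cK>0$ gives a solution of \eqref{action}. It accelerates forever, while
\[
\cS=\tfrac23\,\cK\diag(2,-1,-1)
\]
stays constant. Thus the threshold \eqref{star} cannot be raised. Inflating type II solutions with persistent curvature are known in quadratic gravity \cite{BH}. The present ones need only Einstein gravity and matter obeying the DEC.

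\subsubsection{Other Bianchi types}

Under the NEC the constants are also optimal in each Bianchi type separately. Keep the scale factors of \eqref{power}, replace $\omega^i$ by the one-forms of another group, and define $T_{\mu\nu}$ by Einstein's equations. The normalized commutator functions behave as
\begin{equation}\label{scaling}
c^k{}_{ij}/H\propto\exp\big[(\epsilon-1+\Sigma_k-\Sigma_i-\Sigma_j)N\big],
\end{equation}
and $M$ and $Q$ are polynomials in them with constant coefficients.

For the two families of section 4.2.1 we have $s<x(\epsilon)$, using \eqref{xprop} for the second. If $\epsilon<\epsilon_*$, all exponents in \eqref{scaling} are at most $\epsilon-1+4s<0$. Hence $Q\to0$ and $M$ tends to its positive definite type I value. The NEC \eqref{NEC} then holds from some time on, for any group.

For the family of section 4.2.2, the exponent of $c^1{}_{23}$ is zero and the others are $-3s$ or $-6s$. Every type except I and V has $m\ne0$, and so admits a basis in which initially $c^1{}_{23}=m_0$. Then $M$, $Q$ and $\cS$ tend to their type II values, and the NEC again holds at late times. Curvature hair therefore occurs in each of these types for every $\epsilon\in(\epsilon_*,1)$.

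\section{Concluding remarks}

Our results can be collected as follows.

\medskip
\noindent\textbf{Sharp inflationary no-hair theorem.} \emph{Consider an expanding Bianchi spacetime of any type that obeys the NEC. Let $\eh$ be given by \eqref{defs}, so that $\eh=\epsilon$ in types I--VIII, and let $x$ be given by \eqref{x}.}
\begin{enumerate}
\item \emph{The shear always obeys \eqref{memory}.}
\item \emph{If $\eh\le\eb(N)\le1$ with $\eb$ continuous, the mean square bound \eqref{meanvar} holds. If $\eb$ is also positive, $C^1$ and nondecreasing, the curvature obeys \eqref{curv} and the shear obeys \eqref{point}.}
\item \emph{If the expansion lasts for infinitely many e-folds and $\epsilon_\infty=\limsup\epsilon<3-6/\sqrt5$, then $\Rs_{ij}/H^2\to0$ exponentially in $N$, and}
\[
\limsup\frac{|\sigma|}H\le\sqrt6\,x(\epsilon_\infty),\qquad-\frac23\,\epsilon_\infty\le\liminf\frac{\sigma_i}H\le\limsup\frac{\sigma_i}H\le2x(\epsilon_\infty).
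\]
\item \emph{The function $x$, the coefficient $2/3$ and the threshold $3-6/\sqrt5$ are optimal, even among sigma models with positive kinetic term and positive potential.}
\end{enumerate}

Items 1 and 2 were proved in section 3, and item 4 in section 4. For item 3, equation \eqref{Omega} gives $\Omega\to0$, so $\limsup\eh=\epsilon_\infty$ in type IX too. Apply \eqref{curv} and \eqref{point} from a late initial time with a constant $\eb\in(\epsilon_\infty,\epsilon_*)$, and then let $\eb$ decrease to $\epsilon_\infty$.

The bounds use the field equations only to identify $T_{\mu\nu}$ with the Einstein tensor. They therefore apply in any metric theory to solutions with $R_{\mu\nu}\ell^\mu\ell^\nu\ge0$. Conversely, evidence for a homogeneous inflationary shear beyond these limits would, in a Bianchi model, be evidence against that condition. The Bianchi assumption matters: the Nariai spacetime $dS_2\times S^2$ has a Kantowski--Sachs slicing with $\epsilon=0$ and $\Sigma=\diag(2,-1,-1)$.

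Some questions remain. When $\epsilon$ stays at or above $\epsilon_*$ indefinitely, we have the optimal mean square shear, but we have found the optimal pointwise bound only in type I. We have also not studied the stability of the solutions of section 4, on which optimality does not depend.

\appendix

\section{Curvature inequalities for Bianchi geometries}

This appendix proves \eqref{geom}. At a given time choose the frame so that $m=\diag(m_1,m_2,m_3)$ and $a=(a_1,0,0)$, with $a_1m_1=0$. Then \eqref{R3} reads
\begin{equation}\label{Rdiag}
-\Rs=6a_1^2+\tfrac12m_1^2+\tfrac12(m_2-m_3)^2-m_1(m_2+m_3).
\end{equation}
Outside type IX we can label the axes so that $m_1(m_2+m_3)\le0$. Indeed, we take $m_1=0$ if $m$ is singular, and otherwise let $m_1$ be the eigenvalue whose sign differs from the other two. This gives $\cK\ge6|A|^2$.

In type IX we have $a=0$ and may take all $m_i>0$. Put $w_i=m_i^{2/3}$. Schur's inequality and the inequality of arithmetic and geometric means give
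\[
\sum_iw_i^3+3w_1w_2w_3\ge\sum_{i\ne j}w_i^2w_j\ge2\sum_{i<j}(w_iw_j)^{3/2}.
\]
Hence
\[
\Rs=\sum_{i<j}m_im_j-\tfrac12\sum_im_i^2\le\tfrac32(\det m)^{2/3}=6H^2\Omega ,
\]
which is $\cK\ge0$. This is the fact, used in \cite{Wald}, that the round metric maximizes $\Rs$ among type IX metrics of given volume.

In the same frame, $\Ss_{ij}$ is the traceless part of $\diag(b_1,b_2,b_3)$, where $b_i=m_i(2m_i-\tr m)$, plus the off-diagonal entries $\Ss_{23}=\Ss_{32}$, of magnitude $|a_1(m_2-m_3)|$ \cite{EM,WE}. By Cauchy--Schwarz, $|2m_i-\tr m|\le\sqrt3\,|m|$ and $|m_2-m_3|\le\sqrt2\,|m|$. Therefore
\[
|\Ss|\le\sqrt3\,|m|^2+2|a||m|\le\Big(\sqrt3+\frac1{\sqrt2}\Big)\big(|m|^2+2|a|^2\big)\le\sqrt6\,H^2\cC .
\]

Finally, in types I--VI we can take $m_1=0$ and $m_2m_3\le0$. Then \eqref{Rdiag} gives $H^2\cK\ge6|a|^2+\frac12|m|^2$. With \eqref{tau} this yields $\cC\le2\cK\le12\epsilon$, as stated below \eqref{Delta}.

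\section{Null energy condition and the work done by matter}

This appendix proves \eqref{work}. The argument is an elementary case of the duality behind the S-lemma for quadratic forms \cite{PT}.

Let $\xi$ be a vector with $|\xi|<1$, and let $\zeta$ be a unit vector. The line $\xi+r\zeta$ meets the unit sphere at $r_-<0<r_+$, where $r_+r_-=|\xi|^2-1$. Give $r_+$ the weight $-r_-/(r_+-r_-)$ and $r_-$ the weight $r_+/(r_+-r_-)$. Then $r$ has mean zero and mean square $1-|\xi|^2$. Averaging \eqref{NEC} over the two points gives
\[
M(\xi,\xi)+(1-|\xi|^2)\,M(\zeta,\zeta)\ge2Q\cdot\xi .
\]
Now let $B$ be any positive semidefinite matrix with $\tr B=1-|\xi|^2$. Averaging over its eigenvectors $\zeta$, with weights proportional to its eigenvalues, we obtain
\begin{equation}\label{moment}
M\!:\!(\xi\xi^{T}+B)\ge2Q\cdot\xi .
\end{equation}
This also holds for $|\xi|=1$, where $B=0$ and it reduces to \eqref{NEC}.

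If $u=0$, then $\Sigma=0$ and $\cK=0$, so $A=0$ by \eqref{geom} and \eqref{work} is trivial. If $u>0$, choose
\[
\xi=-\frac A{6u},\qquad B=\frac{2u\,\mathbf 1-\Sigma}{6u}-\xi\xi^{T}.
\]
Then $\tr B=1-|\xi|^2$. By \eqref{u} and \eqref{geom}, the smallest eigenvalue of $B$ is at least
\[
\frac{2u-2s}{6u}-\frac{|A|^2}{36u^2}=\frac{\cK-6|A|^2}{216\,u^2}\ge0 .
\]
So $B$ is positive semidefinite, and in particular $|\xi|\le1$. Multiplying \eqref{moment} by $6u$ gives $2u\tau-M\!:\!\Sigma\ge-2A\cdot Q$, which is \eqref{work}.

\end{document}
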